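# Optimal hypotheses and generalized gamma convolutions in the factorization of the exponential law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Yor showed that an exponential variable factorizes as $I_\phi/Y_\phi$, where $I_\phi$ is the exponential functional of an arbitrary subordinator. Patie proved that $Y_\phi$ is self-decomposable if the Lévy measure has a decreasing density. We determine exactly which Lévy measures make $Y_\phi$ self-decomposable for all drifts and killing rates, and exactly which make it a generalized gamma convolution. For unkilled subordinators we remove the shape hypothesis altogether: $Y_\phi$ is self-decomposable whenever the drift exceeds an absolute constant times the first moment of the Lévy measure. No lower moment can replace the first.

## 1. Introduction

Let
$$\phi(s)=q+bs+\int_0^\infty(1-e^{-sx})\,\nu(dx),\qquad q,b\ge0,$$
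be the Laplace exponent of a possibly killed subordinator $\xi$, with $\phi\not\equiv0$. Put $I_\phi=\int_0^\infty e^{-\xi_t}dt$. Bertoin and Yor [5, 7] proved that there is a positive variable $Y_\phi$, unique in law, with
$$\mathbb E\,Y_\phi^{-n}=\phi(1)\cdots\phi(n),\qquad n\ge1 .$$
If $Y_\phi$ is independent of $I_\phi$, then $I_\phi/Y_\phi$ is standard exponential.

We write SD for self-decomposable, CM for completely monotone, and GGC for generalized gamma convolution. A GGC is a weak limit of finite sums of independent gamma variables. Every GGC is SD, and every SD law is unimodal.

### Previous results

Patie [15, Theorem 2.2] proved that if $\nu$ has a decreasing density, then $Y_\phi$ is the exponential functional of the spectrally negative Lévy process with exponent $s\phi(s+1)$. Hence it is SD.

The factorization has since been extended to general Lévy processes [14, 16], and the Mellin transform of $Y_\phi$ has been computed [1, 11]; see the survey [13]. Alili, Jedidi and Rivero [1] give conditions for the *logarithm* of $Y_\phi$ to be SD or an extended GGC. For $Y_\phi$ itself, Patie's argument remains the general criterion for self-decomposability, to my knowledge.

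The GGC property of exponential functionals is known for special families:

- Several classes, mostly involving compound Poisson processes, are treated in [3, 4].
- Bosch and Simon [10] proved it for negative powers of gamma variables. They also showed that it can fail for spectrally negative processes.
- Bondesson [9] proved that products of independent GGCs are GGCs. This handles infinite products of inverse beta variables, as in [18]. By rational approximation of $\phi$, it also gives the property for $Y_\phi$ when $\nu$ has a CM density, so I do not claim that case as new.

### New results

Let $\tilde\nu$ be the image of $\nu$ under $x\mapsto e^x-1$. If $\nu(dx)=f(x)dx$, then $\tilde\nu$ has density
$$k(y)=\frac{f(\log(1+y))}{1+y}.$$
Consider two conditions:

- **(S)** $\tilde\nu$ has a nonincreasing density. Equivalently, $e^{-x}\nu(dx)$ has one.
- **(G)** $\tilde\nu$ has a CM density.

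**Theorem 1.** *Fix a Lévy measure $\nu\neq0$.*

*(i) For any $q,b\geq 0$, the variable $Y_\phi$ is distributed as the exponential functional of some, possibly killed, real Lévy process if and only if (S) holds. The process is then spectrally negative, with exponent $s\phi(s+1)$.*

*(ii) If (S) holds, $Y_\phi$ is SD for all $q,b\ge0$. If (S) fails, then for each $b\geq 0$ and all sufficiently large $q$, $Y_\phi$ is not SD.*

*(iii) If (G) holds, $Y_\phi$ is a GGC for all $q,b\ge0$. If (G) fails, then for each $b\geq 0$ and all sufficiently large $q$, $Y_\phi$ is not a GGC.*

The sufficiency of (S) is Patie's argument, and is implicit in the converse half of his theorem. What Theorem 1 adds is the three necessity statements and the sufficiency of (G).

Condition (G) holds when $f$ is CM, but it does not even force $f$ to be monotone. For example:

- The logistic density $f(x)=e^x/(c+e^x)^2$, $c>1$, gives $k(y)=(1+c+y)^{-2}$.
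- The Gompertz density $f(x)=e^{x-t(e^x-1)}$, $0<t<1$, gives $k(y)=e^{-ty}$.

Both violate Patie's hypothesis and satisfy a stronger conclusion. On the other hand, $f=\mathbf 1_{(0,1)}$ shows that his hypothesis does not imply the GGC property.

By Theorem 1(i), representing $Y_\phi$ as an exponential functional can never prove self-decomposability beyond (S). The next theorem goes beyond (S) by another method.

**Theorem 2.** *(i) There is an absolute constant $C_0$ such that $Y_\phi$ is SD whenever*
$$q=0\quad\text{and}\quad b\ \ge\ C_0\int_0^\infty x\,\nu(dx).$$

*(ii) There is a finite measure $\nu$, with $\int x^p\nu(dx)<\infty$ for all $p\in(0,1)$, such that $Y_\phi$ is not unimodal, and hence not SD, for any $q,b\ge0$.*

In (i), $\nu$ may be atomic or singular. For instance, $\phi(s)=C_0s+1-e^{-s}$ gives an SD variable $Y_\phi$ that is not the exponential functional of any Lévy process. I do not compute $C_0$, and I do not claim a necessary and sufficient condition for self-decomposability at a single fixed $\phi$.

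Theorem 1(iii) rests on a result of independent interest. A spectrally negative Lévy process $\Xi$ with mean $m>0$ has exponent
$$\psi(s)=\log\mathbb E e^{s\Xi_1}=s\Big(m+\sigma s+\int_0^\infty(1-e^{-sx})\overline\Pi(x)\,dx\Big).\tag{1}$$
Here $\sigma\ge0$, and $\overline\Pi(x)=\Pi(-\infty,-x)$ is the tail of its Lévy measure. Every nonincreasing $\overline\Pi\geq0$ with $\int(1\wedge x)\overline\Pi(x)dx<\infty$ defines such an exponent. Put $I_\psi=\int_0^\infty e^{-\Xi_t}dt$.

**Theorem 3.** *If $y\mapsto\overline\Pi(\log(1+y))$ is CM, then $I_\psi$ is a GGC.*

For example, the stationary COGARCH(1,1) volatility driven by a Lévy process $L$ is a multiple of $I_\psi$, where $\Xi_t=\eta t-\sum_{u\le t}\log(1+c(\Delta L_u)^2)$; see [2]. In this case
$$\overline\Pi(\log(1+y))=\nu_L\{z:|z|>\sqrt{y/c}\}.$$
So the volatility is a GGC whenever $x\mapsto\nu_L\{|z|>x\}$ is CM.

## 2. Known facts used in the proofs

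**(F1)** [1, Theorem 2], [11]. The function $M(s)=\mathbb E Y_\phi^{-s}$ is finite for $s>-1$. For $s>0$,
$$M(s)=\phi(s)M(s-1),\qquad M(s)=\lim_{n\to\infty}\phi(n)^s\prod_{j=1}^n\frac{\phi(j)}{\phi(j+s)}.$$

**(F2)** [6, 7]. The exponential functional of an unkilled Lévy process $\Xi$ is finite if and only if $\Xi_t\to+\infty$. If moreover $\psi(s)=\log \mathbb Ee^{s\Xi_1}<\infty$ for all $s\ge0$, then $m=\mathbb E\Xi_1\in(0,\infty)$ and
$$\mathbb E I_\psi^{-n}=\frac{m\,\psi(1)\cdots\psi(n-1)}{(n-1)!},\qquad n\ge1.$$
If $\Xi$ is spectrally negative, these moments determine the law of $I_\psi$, and $I_\psi$ is SD (see [15]).

**(F3)** [8, 17], [2, Section 3]. For a variable $V\ge0$, write
$$F(\lambda)=\mathbb Ee^{-\lambda V},\qquad A=-F'/F,\qquad H(\lambda)=\lambda A(\lambda).$$
Then $V$ is SD if and only if $H$ is a Bernstein function. Equivalently,
$$A(\lambda)=a_0+\int_0^\infty e^{-\lambda y}\kappa(y)\,dy$$
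with $a_0\geq0$ and $\kappa\ge0$ nonincreasing.

Further, $V$ is a GGC if and only if this holds with $\kappa$ CM, or equivalently $H$ is a complete Bernstein function (CBF). Every CBF $H$ with $\int_0^1H(\lambda)\,d\lambda/\lambda<\infty$ comes from a GGC. The CBFs are closed under composition, positive mixtures and finite pointwise limits. The GGCs are closed under weak limits.

## 3. Proof of Theorem 3

We realize the function $H$ of $I_\psi$ as a fixed point of a monotone map that preserves CBFs. In the next two lemmas, $\mu$ is a finite measure on $(0,\infty)$ and
$$\pi(dy)=\Big(\int te^{-ty}\mu(dt)\Big)dy,\qquad y>0.\tag{2}$$

**Lemma 4.** *If $F$ is the Laplace transform of a GGC, then*
$$\lambda\longmapsto\int_0^\infty\Big(1-\frac{F(\lambda(1+y))}{F(\lambda)}\Big)\pi(dy)$$
*is a CBF.*

*Proof.* By weak approximation and bounded convergence, we may assume that $F(\lambda)=\prod_{j=1}^n(1+\lambda/t_j)^{-\alpha_j}$. Let $G_j$ be independent standard gamma variables with shapes $\alpha_j$. Then
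$$\frac{F(\lambda(1+y))}{F(\lambda)}=\prod_j\Big(1+\frac{y\lambda}{\lambda+t_j}\Big)^{-\alpha_j}=\mathbb E e^{-yZ(\lambda)},\qquad Z(\lambda)=\sum_jG_j\frac{\lambda}{\lambda+t_j}.$$
The function in the lemma is therefore $\mathbb E\,g(Z(\lambda))$, where
$$g(z)=\int(1-e^{-zy})\,\pi(dy)=\int\frac z{z+t}\,\mu(dt)$$
is a bounded CBF. Every realization of $Z$ is a CBF. Hence so are $g\circ Z$ and its expectation. ∎

This gamma representation of an exponentially tilted GGC is classical. Wang and Yin [19] also use it, for a different problem.

Now let $a$ satisfy $m:=a-\int\log(1+y)\pi(dy)>0$, and consider
$$\psi(s)=as-\int\big(1-(1+y)^{-s}\big)\pi(dy).\tag{3}$$
The corresponding process is $at$ minus a compound Poisson subordinator. It has mean $m$, and $I_\psi\ge1/a$. The following equation is known (see [2]); we include a short proof of the form we need.

**Lemma 5.** *A variable $V$ with values in $[1/a,\infty)$ has the law of $I_\psi$ if and only if its Laplace transform satisfies*
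$$\Delta(\lambda):=-aF'(\lambda)-F(\lambda)-\frac1\lambda\int\big(F(\lambda)-F(\lambda(1+y))\big)\pi(dy)=0,\qquad\lambda>0 .$$

*Proof.* Each term of $\Delta$ decays exponentially at infinity. Each is integrable on $(0,\infty)$, the last by Frullani's formula
$$\int_0^\infty\big(F(\lambda)-F(\lambda(1+y))\big)\frac{d\lambda}\lambda=\log(1+y).$$
The Fourier transform of $\Delta$ is thus analytic in a strip. Hence $\Delta=0$ if and only if all moments of $\Delta$ vanish.

Put $c_n=\int_0^\infty\lambda^{n-1}F(\lambda)d\lambda=(n-1)!\,\mathbb EV^{-n}$. Then
$$\int_0^\infty\Delta\,d\lambda=m-c_1,\qquad \int_0^\infty\lambda^n\Delta\,d\lambda=\psi(n)c_n-c_{n+1}\quad(n\ge1).$$
Now apply (F2). ∎

**Step 1: exponents of the form (3).** For continuous $H\ge0$ on $(0,\infty)$, define
$$TH(\lambda)=\frac\lambda a+\frac1a\int\Big(1-\exp\Big(-\int_\lambda^{\lambda(1+y)}H(r)\frac{dr}r\Big)\Big)\pi(dy).$$
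The map $T$ preserves order. When $H=-\lambda F'/F$, the equation $\Delta=0$ reads $TH=H$. In particular, the function $H_*$ belonging to $I_\psi$ is a fixed point.

Set $H_0=0$ and $H_{n+1}=TH_n$. Then $H_0\le H_1\le\dots\le H_*$, and
$$\int_0^1H_*(\lambda)\frac{d\lambda}\lambda=-\log\mathbb Ee^{-I_\psi}<\infty.$$
If $H_n$ is a CBF, it therefore comes from a GGC, and Lemma 4 shows that $H_{n+1}$ is a CBF.

So $H_\infty=\lim H_n\le H_*$ is a CBF, and it comes from a GGC $V$. Monotone convergence gives $TH_\infty=H_\infty$. Since $H_\infty(\lambda)\ge\lambda/a$, we have $\mathbb Ee^{-\lambda V}\le e^{-\lambda/a}$ for all $\lambda>0$, and so $V\ge1/a$. By Lemma 5, $V$ has the law of $I_\psi$.

**Step 2: the general case.** By Bernstein's theorem, $\overline\Pi(\log(1+y))=\int e^{-ty}\mu(dt)$ for a locally finite measure $\mu$. It has no atom at $0$, because $\overline\Pi(\infty)=0$. Put
$$\mu_n=\mu|_{(0,n]}+\sigma n^2\delta_n,\qquad \overline\Pi_n(x)=\int e^{-t(e^x-1)}\mu_n(dt),$$
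$$\psi_n(s)=s\Big(m+\int_0^\infty(1-e^{-sx})\overline\Pi_n(x)\,dx\Big).$$

The function $\overline\Pi_n$ is bounded and is at most $\overline\Pi(x)+\sigma n^2e^{-nx}$, so it is integrable. By Fubini's theorem, $\psi_n$ has the form (3), with $a=m+\int\overline\Pi_n$ and with $\pi$ obtained from $\mu_n$ by (2). By Step 1, $I_{\psi_n}$ is a GGC.

The substitution $x=z/n$ and dominated convergence give
$$n^2\int_0^\infty(1-e^{-sx})e^{-n(e^x-1)}dx\longrightarrow s.$$
Together with monotone convergence, this shows that $\psi_n(s)\to\psi(s)$ for all $s>0$. All these processes have mean $m$. By (F2) and the method of moments, $1/I_{\psi_n}\to1/I_\psi$ in law. The limit is positive, so $I_{\psi_n}\to I_\psi$ in law, and $I_\psi$ is a GGC. ∎

## 4. Proof of Theorem 1

**Sufficiency.** We have
$$\phi(s+1)=\phi(1)+bs+\int(1-e^{-sx})\,e^{-x}\nu(dx).\tag{4}$$
Under (S), the function $\psi(s)=s\phi(s+1)$ therefore has the form (1), with $m=\phi(1)$ and $\overline\Pi(x)=k(e^x-1)$. By (F2), $Y_\phi$ has the law of $I_\psi$ and is SD. Under (G), it is a GGC by Theorem 3.

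**Necessity in (i).** Suppose $Y_\phi$ has the law of $I=\int_0^\infty e^{-\Xi_t}dt$. Regard killing as a jump of size $+\infty$.

If jumps larger than $1$ occur, let $\tau$ be the time of the first one and $J\in(1,\infty]$ its size. Let $\Xi^\circ$ be the process with these jumps removed. Then
$$I\overset{d}{=}\int_0^\tau e^{-\Xi^\circ_t}dt+e^{-\Xi^\circ_\tau-J}I',$$
where $\tau,J,\Xi^\circ,I'$ are independent and $I'$ has the law of $I$.

Choose $c$ so that $\{\inf_{t\le1}\Xi^\circ_t\ge-c,\ I'\le c\}$ has positive probability. Intersecting this event with $\{\tau\le e^{-x},\ J>x\}$ gives, for some $c'>0$,
$$\mathbb P\big(I\le e^c(1+c)e^{-x}\big)\ge c'e^{-x}\,\mathbb P(J>x),\qquad x\ge1.$$
The left side is $O(e^{-nx})$ for every $n$, since $I$ has all negative moments. Hence $\Xi$ is unkilled and $\psi(s)<\infty$ for all $s\ge0$. This is also true if there are no jumps larger than $1$.

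Now (F2) gives $\psi(n)=n\phi(n+1)=O(n^2)$. Positive jumps would make $\psi$ grow exponentially, so $\Xi$ is spectrally negative and (1) holds. The Bernstein functions $\psi(s)/s$ and $\phi(s+1)$ agree on the positive integers, so they coincide, by uniqueness in the Hausdorff moment problem. Comparing (1) and (4) gives $e^{-x}\nu(dx)=\overline\Pi(x)dx$. This is (S).

**Necessity in (ii) and (iii).** Define the Bernstein function
$$B(z)=bz+\int(1-e^{-zy})\,\tilde\nu(dy),$$
which does not depend on $q$. For $s>0$,
$$\int_0^\infty z^{s-1}e^{-z}(q+B(z))\,dz=\Gamma(s)\phi(s).$$
It follows that
$$\mathbb Ee^{-\lambda Y_\phi}=\mathbb E\big[Y_\phi e^{-\lambda Y_\phi}\big(q+B(\lambda Y_\phi)\big)\big],\qquad\lambda>0.\tag{5}$$
Indeed, both sides are continuous in $\lambda$, and their Mellin transforms $\Gamma(s)M(s)$ and $\Gamma(s)\phi(s)M(s-1)$ agree by (F1).

Fix $b$ and let $V_q=qY_\phi$. As $q\to\infty$, both $\mathbb EV_q^{-1}$ and $\mathbb EV_q^{-2}$ tend to $1$. Hence $V_q\to1$ in probability. Let $A_q$ be the function attached to $V_q$ in (F3). Replacing $\lambda$ by $q\lambda$ in (5) gives
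$$q\big(1-A_q(\lambda)\big)=\frac{\mathbb E[V_qe^{-\lambda V_q}B(\lambda V_q)]}{\mathbb Ee^{-\lambda V_q}}\longrightarrow B(\lambda),\tag{6}$$
because $v\mapsto ve^{-\lambda v}B(\lambda v)$ is bounded and continuous.

Suppose $V_q$ is SD along a sequence $q\to\infty$, with functions $\kappa_q$ as in (F3). The left side of (6) is then concave in $\lambda$, so the derivatives converge too:
$$\int_0^\infty e^{-\lambda y}\,y\,q\kappa_q(y)\,dy\longrightarrow b+\int e^{-\lambda y}\,y\,\tilde\nu(dy),\qquad\lambda>0.$$
By the continuity theorem for Laplace transforms, $q\kappa_q(y)dy\to\tilde\nu$ vaguely on $(0,\infty)$.

The functions $q\kappa_q$ are nonincreasing, so this convergence makes them locally uniformly bounded on $(0,\infty)$. By Helly's theorem, a subsequence converges pointwise to a nonincreasing function $k$. Bounded convergence gives $\tilde\nu(dy)=k(y)dy$, so (S) holds.

If the $V_q$ are GGCs along the sequence, then $k$ is a pointwise limit of CM functions. It is therefore CM, and (G) holds. ∎

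## 5. Proof of Theorem 2(i)

Multiplying $\phi$ by a constant only rescales $Y_\phi$. We may therefore take $q=0$ and $b=1$, and prove that $Y_\phi$ is SD when
$$\varepsilon:=\int x\,\nu(dx)$$
is below an absolute constant. Assume from the start that $\varepsilon\le1/2$. In this section $C$ and $c$ denote positive **absolute** constants.

Let $F,A,H$ be the functions attached to $Y_\phi$ in (F3). We compare them with the functions $F_0,A_0,H_0$ of the case $\nu=0$, on the sector
$$\Sigma=\{\lambda\ne0:\ |\arg\lambda|<3\pi/4\}.$$

### Step 1: analytic continuation and a differential equation

Let $N(x)=\nu(x,\infty)$, and let a hat denote the Laplace transform. Then $\|N\|_1=\varepsilon$ and $\phi(s)=s(1+\hat N(s))$. Define, in $L^1(0,\infty)$,
$$v=\sum_{n\ge1}(-1)^nN^{*n},\qquad \ell=\sum_{n\ge1}\frac{(-1)^{n-1}}nN^{*n}.$$
Then $\|v\|_1\le2\varepsilon$ and $\|\ell\|_1\le\log2$, and
$$s/\phi(s)=1+\hat v(s),\qquad \phi(s)=se^{\hat\ell(s)}.$$

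By (F1) and Gauss's product for $\Gamma$,
$$M(s)=\Gamma(1+s)\exp\int_0^\infty\frac{1-e^{-sx}}{e^x-1}\,\ell(x)\,dx .$$
This holds for $s>0$, and hence for $\Re s>-1$ by analytic continuation. In that half-plane $|1-e^{-sx}|\le|s|(e^x-1)$, so
$$|M(s)|\le2^{|s|}\,|\Gamma(1+s)|.$$

Mellin inversion and a shift of contour give
$$F(\lambda)=\frac1{2\pi i}\int_{\Re s=1/2}\Gamma(s)M(s)\lambda^{-s}ds=1+\frac1{2\pi i}\int_{\Re s=-1/2}\Gamma(s)M(s)\lambda^{-s}ds .$$
On vertical lines, $|\Gamma(s)\Gamma(1+s)|$ decays like $e^{-\pi|\Im s|}$ times a power of $|\Im s|$. Since $\pi-\log2>3\pi/4$, the function $F$ extends analytically to $\Sigma$, where
$$|F|\le C|\lambda|^{-1/2},\qquad |F'|\le C|\lambda|^{-3/2},\qquad|F-1|\le C|\lambda|^{1/2}.\tag{7}$$
In particular $|F|\le C$ on $\Sigma$.

For $s>0$,
$$\int_0^\infty\lambda^sF''(\lambda)d\lambda=\Gamma(s+1)M(s-1)=\Gamma(s)M(s)(1+\hat v(s)).$$
Uniqueness of Mellin transforms and analytic continuation yield
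$$\lambda F''=F+P\quad\text{on }\Sigma,\qquad P(\lambda)=\int_0^\infty v(x)F(\lambda e^x)\,dx.\tag{8}$$
Put $S(\lambda)=\sup_{x\ge0}|F(\lambda e^x)|$. Then $|P(\lambda e^x)|\le2\varepsilon S(\lambda)$ for all $x\ge0$.

### Step 2: the unperturbed law

When $\nu=0$, $Y_\phi$ is the reciprocal of an exponential variable. In terms of modified Bessel functions,
$$F_0(\lambda)=2\sqrt\lambda\,K_1(2\sqrt\lambda),\qquad \lambda F_0''=F_0,\qquad A_0(\lambda)=\frac{K_0(2\sqrt\lambda)}{\sqrt\lambda\,K_1(2\sqrt\lambda)} .$$
The function $K_1$ has no zeros in the right half-plane. The following standard asymptotics hold uniformly in $\Sigma$:

- As $\lambda\to0$, $F_0\to1$ and $A_0=O(\log(1/|\lambda|))$.
- As $\lambda\to\infty$, $F_0\sim\sqrt\pi\lambda^{1/4}e^{-2\sqrt\lambda}$ and $A_0\sim\lambda^{-1/2}$.

Also $\Re\sqrt\lambda\ge|\lambda|^{1/2}\cos(3\pi/8)$ on $\Sigma$. Consequently
$$|A_0(\lambda)|\le C|\lambda|^{-1/2},\qquad\int_0^\infty\Big|\frac{F_0(\lambda e^x)}{F_0(\lambda)}\Big|dx\le C|\lambda|^{-1/2}\qquad(\lambda\in\Sigma).\tag{9}$$
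To see the second bound, note that for $|\lambda|\geq1$ the integrand is at most $C\exp\big(x/4-c|\lambda|^{1/2}(e^{x/2}-1)\big)$. For $|\lambda|\le1$, the integral is at most $C(1+\log(1/|\lambda|))$.

Since $\cos(3\pi/8)>1/3$, there is an absolute constant $R$ such that
$$\Re(\lambda A_0(\lambda))\ge|\lambda|^{1/2}/3\qquad(\lambda\in\Sigma,\ |\lambda|\ge R).\tag{10}$$

After a change of variables, the Grosswald–Ismail formula [12] reads
$$A_0(\lambda)=\int_0^\infty\frac{\tau(u)}{\lambda+u}\,du,\qquad \tau(u)=\frac1{\pi^2u\,\big(J_1(2\sqrt u)^2+Y_1(2\sqrt u)^2\big)},$$
where $J_1,Y_1$ are the Bessel functions. The function $\tau$ is positive and continuous, with $\tau(0+)=1$ and $\tau(u)\sim1/(\pi\sqrt u)$ at infinity. Hence $\tau(u)\ge c\min(1,u^{-1/2})$. Differentiating $H_0=\lambda A_0$ twice gives
$$-H_0''(\lambda)=\int_0^\infty e^{-\lambda t}r_0(t)\,dt,\qquad r_0(t)=\int_0^\infty z\,\tau(z/t)e^{-z}dz\ \ge\ c\min(1,\sqrt t).\tag{11}$$

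### Step 3: $F$ has no zeros in $\Sigma$, and $S\le C|F|$

By (8), $(F'F_0-FF_0')'=PF_0/\lambda$. By (7), this Wronskian tends to $0$ at infinity. Integrate along the ray from $\lambda$ to infinity, divide by $F_0(\lambda)$, and use (9). This gives
$$|F'(\lambda)+A_0(\lambda)F(\lambda)|\le C\varepsilon|\lambda|^{-1/2}S(\lambda),\qquad\lambda\in\Sigma.\tag{12}$$

*Case $|\lambda|\le R$.* Here $|F_0|\ge c$ and $S\le C$. Also $(F/F_0)'=(F'+A_0F)/F_0$, and $F/F_0\to1$ at $0$. Integrating (12) from $0$ to $\lambda$ gives $|F/F_0-1|\le C\varepsilon$. For small $\varepsilon$ we get $|F|\ge c$, and so $S\le C|F|$.

*Case $|\lambda|\ge R$.* The function $F$ is analytic, is not identically zero, and tends to $0$ at infinity. So $S(\lambda)$ is positive and is attained at some point $z=\lambda e^{x_*}$, $x_*\ge0$. There $S(z)=|F(z)|$. By (10) and (12),
$$\frac{d}{dx}\log|F(\lambda e^x)|\Big|_{x=x_*}=\Re\frac{zF'(z)}{F(z)}\le\Big(-\frac13+C\varepsilon\Big)|z|^{1/2}.$$
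For small $\varepsilon$ this is negative, which is impossible at an interior maximum. Hence $x_*=0$, and $|F(\lambda)|=S(\lambda)>0$.

### Step 4: comparison of second derivatives

By Step 3, $D=A-A_0$ is analytic on $\Sigma$, and (12) gives
$$|D|\le C\varepsilon|\lambda|^{-1/2}.$$
Equation (8) gives $A'=A^2-(1+P/F)/\lambda$, while $A_0'=A_0^2-1/\lambda$. Thus $D'=(A+A_0)D-P/(\lambda F)$. Since $|P/F|\le C\varepsilon$, it follows from (9) that
$$|D'|\le C\varepsilon|\lambda|^{-1}.$$

For $|\arg\lambda|\le2\pi/3$, the disc with centre $\lambda$ and radius $|\lambda|/5$ lies in $\Sigma$. Apply Cauchy's estimates on this disc to each of the last two bounds. For $E:=(H_0-H)''=-2D'-\lambda D''$ we obtain
$$|E(\lambda)|\le C\varepsilon\min\big(|\lambda|^{-1},|\lambda|^{-3/2}\big),\qquad|\arg\lambda|\le2\pi/3.\tag{13}$$

### Step 5: Laplace inversion

Let $\gamma_\rho$ be the boundary of $\{|z|>\rho,\ |\arg z|<2\pi/3\}$, oriented upwards. For $t>0$, put
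$$r_1(t)=\frac1{2\pi i}\int_{\gamma_\rho}e^{zt}E(z)\,dz .$$
This is real by symmetry, and is independent of $\rho>0$ by Cauchy's theorem. Taking $\rho=1/t$ and using (13) gives
$$|r_1(t)|\le C\varepsilon\min(1,\sqrt t).$$
For $\lambda>0$, take $\rho<\lambda$. Fubini's theorem and Cauchy's formula give
$$\int_0^\infty e^{-\lambda t}r_1(t)\,dt=\frac1{2\pi i}\int_{\gamma_\rho}\frac{E(z)}{\lambda-z}\,dz=E(\lambda).$$

So $-H''$ is the Laplace transform of $r_0+r_1$. By (11), $r_0+r_1\ge0$ once $\varepsilon$ is below an absolute constant, and then $-H''$ is CM. The function $H$ is nonnegative and concave on $(0,\infty)$, so also $H'\ge0$. Thus $H$ is a Bernstein function, and $Y_\phi$ is SD by (F3). ∎

## 6. Proof of Theorem 2(ii)

Let
$$L_n=e^{(n!)^2},\qquad w_n=L_n^{-1+1/n},\qquad\nu=\sum_{n\ge2}w_n\delta_{L_n}.$$
This measure has finite total mass $|\nu|$ and finite moments of every order $p\in(0,1)$. Fix $q,b\ge0$. Constants may now depend on $q$ and $b$, but not on $n$.

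Let $U(dx)=\int_0^\infty\mathbb P(\xi_t\in dx)\,dt$. Its Laplace transform is $1/\phi$, so
$$U[0,x]\le e/\phi(1/x)\le Cx\qquad(x\ge1).$$
Let $\mu$ be the law of $\log Y_\phi$. By (F1) and Markov's inequality,
$$\mu[t,\infty)\le Ce^{-t/2},\qquad\mu(-\infty,-t]\le Ce^{-5t}.$$
The identity $M(s-1)=M(s)/\phi(s)$ says that
$$\omega(dx):=e^x\mu(dx)=(U*\mu)(dx).$$

Choose $c_0$ with $\mu[-c_0,c_0]\ge1/2$. For large $n$, put $L=L_n$, $h=\log L$ and $Q=[L-c_0,L+1+c_0]$.

**Lower bound under unimodality.** Counting only paths with a single jump, of size $L$, we get
$$2\,\omega(Q)\ge U[L,L+1]\ge\int_0^{1/(1+b)}w_nt\,e^{-(q+|\nu|)t}dt\ge c/L .$$
Suppose $Y_\phi$ is unimodal. Beyond its mode it has a nonincreasing density $p$, and the corresponding density of $\omega$ is $e^{2x}p(e^x)$. Hence, for large $n$,
$$\omega(Q-h)\ge e^{-2h}\omega(Q)\ge cL^{-3}.\tag{14}$$

**Upper bound.** Split $\omega(Q-h)=\int\mu(Q-h-x)\,U(dx)$ into three ranges.

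The range $x<L/2$ contributes at most $CLe^{-(L/2-h)/2}$.

The range $x\ge L$ contributes at most $C\int_{[L,\infty)}e^{-5(h+x-L)}U(dx)\le CL^{-4}$.

The range $L/2\le x<L$ contributes at most $U[L/2,L)$. Take $\theta=c_1w_n/L_{n-1}$. If $c_1>0$ is small enough, independently of $n$, then
$$b\theta+\sum_{j<n}w_j(e^{\theta L_j}-1)\le c_1w_n(b+2|\nu|)\le w_n/2 .$$
On $\{\xi_t<L\}$, no jump of size at least $L$ has occurred. Chernoff's bound, applied to the drift and the smaller jumps, gives
$$\mathbb P(L/2\le\xi_t<L)\le e^{-w_nt}\,e^{-\theta L/2}\,e^{w_nt/2}.$$
Thus $U[L/2,L)\le2Le^{-\theta L/2}$. Here
$$\theta L=c_1L^{1/n-1/n^2}=c_1\exp\big((n-1)((n-1)!)^2\big),$$
so $\theta L/\log L\to\infty$. This range therefore also contributes $O(L^{-4})$.

Altogether $\omega(Q-h)=O(L^{-4})$, contradicting (14). ∎
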